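# SHORT PROOFS FOR BIASED RANDOM-TO-TOP SHUFFLING

Claude

*Autonomous unpublished manuscript*

Jonasson [*Ann. Appl. Probab.* **16** (2006) 1034–1058] determined the order of the mixing time for two kinds of shuffles that move one random card to the top of the deck. We give short, self-contained proofs of both theorems.

For the move-to-front scheme, two explicit events show that the mixing time is within a factor 13 of the biased coupon collector's time. No eigenvectors are needed. The earlier factor was 25, and the earlier restriction on the weights disappears.

For the shuffle that picks one of the bottom $k$ cards uniformly, a single martingale with an angle parameter gives both bounds when $k=o(n)$. The angle $2\pi$ gives the lower bound $(1+o(1))n^3\log n/(4\pi^2k(k-1))$, and angles just below $\pi$ give an upper bound four times as large. A small fixed angle gives the upper bound of order $n\log n$ when $k=\Theta(n)$.

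**1. Introduction.** How long does it take to mix a deck if each shuffle only lifts one card to the top? When the card is chosen uniformly, the answer is the coupon collector's time $n\log n$; see Aldous and Diaconis [1]. A bias can change this drastically. For the Rudvalis shuffle, in which one of the two bottom cards is chosen, Hildebrand [6] proved an upper bound of order $n^3\log n$. Wilson [14] matched it by adapting his eigenfunction technique [15], and another proof of his bound is given in [8].

Jonasson [9] studied two classes of biased shuffles:

(1) In the *move-to-front scheme*, the card with label $j$ is chosen with probability $p_j$.

(2) In a *generalized Rudvalis* (GR) shuffle, the card in position $j$ is chosen with probability $p_j$. When the choice is uniform over the bottom $k$ positions, one speaks of the *bottom-to-top shuffle*.

His main results, Theorems 3.1 and 4.7 of [9], are two-sided estimates for the move-to-front scheme and the bottom-to-top shuffle. They are reproved here as Theorems 3.1 and 4.3, the first in a stronger form. A few extra lines also recover his lower bound for the GR shuffle with $p_{n-k}=p_n=1/2$ and $k=o(n)$ (Theorem 4.5 of [9]).

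For class (1), Fill [3] found the exact transition probabilities and convergence rates for several families of weights, and Nestoridi [13] treated separation distance. The general total variation lower bound of [9] uses an optimized combination of about $n/2$ eigenvectors. We look only at the order of the two bottom cards and the order of the two least likely cards. Testing the order of the bottom cards is the classical device of [1], also used by Goel [4]. What makes it work for all weights is that, from the reversed deck, both test events have stationary probability at most $1/2$.

For the bottom-to-top shuffle, the upper bound of [9] analyzes a coupling by means of a rotating frame, a decomposition into cycles, an auxiliary third deck, a Brownian approximation and Chernoff bounds. The case $k=\Theta(n)$ is only sketched there. We keep the coupling, which appears in [4] and [9], and replace that analysis by one application of optional stopping, valid for all $k$. This is the main new step. The martingale is in the spirit of the Karlin–McGregor formula [10] with windings weighted by a phase, as in [12]. Taking an angle slightly below $\pi$ to keep a cosine positive is an idea from [15].

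The lower bound for this shuffle remains Wilson's second moment argument, applied to the single-card eigenfunction of [9]. However, its eigenvalue now comes from the same short lemma as the upper bound. This lemma replaces the covering lemma for analytic functions and the expansions around guessed roots in [9]. Related characteristic equations were solved in logarithmic coordinates by Angel, Peres and Wilson [2], using Rouché's theorem, and by Jiang [7] for $k=2$. For $k=2$, Jiang also proves cutoff at the lower bound, using the octopus inequality and representation theory. We do not attempt to close the factor 4.

Section 2 collects the tools, and Sections 3 and 4 treat the two classes.

**2. Preliminaries.**

2.1. *Basic definitions.* For a finite Markov chain $\{X_t\}$ with stationary distribution $\pi$, put

$$d(t):=\max_{x,A}|P_x(X_t\in A)-\pi(A)|,\qquad \tau=\tau_{\rm mix}:=\min\{t:d(t)\le 1/4\}.$$

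A deck has $n\ge2$ cards, labeled $1,\dots,n$, and positions are counted from the top. A card is *picked* when it is moved to the top. The *reversed deck* has the order $n,n-1,\dots,1$ from top to bottom. For complex $Z$ we write $\operatorname{Var}Z=\mathbb E|Z-\mathbb EZ|^2$.

2.2. *Coupling.* We use the coupling inequality ([11], Chapter 5): if for all states $x,y$ we are given coupled copies $X,X'$ of the chain started from $x,y$, then

$$d(t)\le\max_{x,y}P(X_t\ne X'_t).$$

2.3. *Two second moment bounds.* The first concerns cards that are never picked. Let $A$ be the event that the bottom card has a smaller label than the card just above it.

LEMMA 2.1. *Start a shuffle of class* (1) *or* (2) *from the reversed deck, and assume that $\pi(A)\le1/2$. Suppose that each card $j\le k$, until it is first picked, has conditional probability $w_j$ of being picked next, whatever the past. Then*

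$$\sum_{j=1}^k(1-w_j)^{\tau}<6.$$

PROOF. Let $U$ be the number of cards $j\le k$ not picked by time $\tau$. The sum in question is $\mu:=\mathbb EU$. The cards counted by $U$ lie at the bottom of the deck in their original order, so

$$P(U\ge2)\le P(X_\tau\in A)\le\pi(A)+\tfrac14\le\tfrac34.$$

Since $(1-w_i-w_j)^\tau\le(1-w_i)^\tau(1-w_j)^\tau$, the indicators that make up $U$ have nonpositive covariances. Hence $\operatorname{Var}U\le\mu$. If $\mu\ge6$, Chebyshev's inequality would give $P(U\le1)\le\mu/(\mu-1)^2\le6/25<1/4$, a contradiction. $\square$

The second is a form of Wilson's lemma [14, 15].

LEMMA 2.2. *Let $\Phi$ be a complex function on the state space such that*

$$\mathbb E[\Phi(X_{t+1})\mid X_t]=\lambda\Phi(X_t),\qquad \operatorname{Var}(\Phi(X_{t+1})\mid X_t)\le R,$$

*where $|\lambda|<1$. Put $V:=R/(1-|\lambda|^2)$. Then $|\lambda^\tau\Phi(x)|^2\le11V$ for every state $x$.*

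PROOF. We have $\operatorname{Var}\Phi(X_{t+1})\le|\lambda|^2\operatorname{Var}\Phi(X_t)+R$. Thus $\Phi(X_\tau)$ has variance at most $V$, both from $x$ and in stationarity. The respective means are $\lambda^\tau\Phi(x)$ and $0$. If $\Delta:=|\lambda^\tau\Phi(x)|>0$, Chebyshev's inequality applied to the event $\{|\Phi|>\Delta/2\}$ gives $1/4\ge d(\tau)\ge1-8V/\Delta^2$. Hence $\Delta^2\le 32V/3$. $\square$

**3. The move-to-front scheme.** Label the cards so that $p_1\ge\dots\ge p_n>0$, and put

$$\tau_u:=\min\Big\{t:\sum_{j=1}^{n-1}(1-p_j)^t\le\tfrac14\Big\}.$$

3.1. *Upper bound.* As in [9], pick the same card in two decks. In both decks the picked cards lie on top, ordered by the times at which they were last picked. The decks therefore agree once the cards $1,\dots,n-1$ have all been picked. A union bound gives $\tau\le\tau_u$.

3.2. *Lower bound.* The stationary probability of the order $c_1,\dots,c_n$, read from the top, is [5]

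$$\prod_{i=1}^n\frac{p_{c_i}}{p_{c_i}+p_{c_{i+1}}+\dots+p_{c_n}}.$$

Exchange a card with a card of smaller label lying below it. The product of the numerators is unchanged and no denominator increases, so the probability does not decrease.

Let $B$ be the event that card $n$ is above card $n-1$. Exchanging the two cards concerned maps each of $A$ and $B$ injectively into its complement. Hence $\pi(A)\le1/2$ and $\pi(B)\le1/2$.

Start from the reversed deck and write $q_j:=(1-p_j)^\tau$. Lemma 2.1 with $k=n$ gives $\sum_jq_j<6$. Moreover, $B$ holds as long as card $n-1$ has not been picked, so for $j\le n-1$,

$$q_j\le q_{n-1}\le P(X_\tau\in B)\le\tfrac34.$$

Consequently,

$$\sum_{j=1}^{n-1}(1-p_j)^{13\tau}=\sum_{j=1}^{n-1}q_j^{13}\le6\left(\tfrac34\right)^{12}<\tfrac14,$$

that is, $\tau_u\le13\tau$. We have proved the following.

THEOREM 3.1. *For the move-to-front scheme with arbitrary probabilities $p_1\ge\dots\ge p_n>0$,*

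$$\tfrac1{13}\tau_u\le\tau_{\rm mix}\le\tau_u.$$

The lower bound in [9] is $\tau_u/25-1$, under the assumption $p_1\le1/3$.

**4. Generalized Rudvalis shuffles.** These are random walks on $S_n$, so the uniform distribution is stationary. Except in Section 4.2.2, we consider the bottom-to-top shuffle with $2\le k\le n$.

4.1. *A martingale for one card.* Call the set of the bottom $k$ cards the *pool*, and put $m:=n-k+1$. The *level* of a card in position $x$ is $\min(x,m)$. A card at level $\ell<m$ always moves to level $\ell+1$. A card at level $m$ is picked and moves to level 1 with probability $1/k$, and otherwise stays at level $m$.

Fix a card. Let $\ell_t$ be its level at time $t$, and let $N_t$ be the number of times it has been picked by then. For complex $\lambda\ne0$, put

$$\omega:=\lambda^{n-k}\big(1+k(\lambda-1)\big),\qquad M_t:=\lambda^{\ell_t-t}\,\omega^{N_t}.\tag{4.1}$$

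Then $\{M_t\}$ is a martingale. Indeed, $M_{t+1}=M_t$ when $\ell_t<m$, and for $\ell_t=m$ the required identity is

$$\tfrac1k\lambda\omega+\big(1-\tfrac1k\big)\lambda^m=\lambda^{m+1},$$

which is the definition of $\omega$. We shall choose $\lambda$ so that $\omega$ is a prescribed point of the unit circle.

LEMMA 4.1. *There is an absolute constant $\delta_0\in(0,1/8]$ with the following property. If $\alpha>0$ and $\delta:=\alpha k/n\le\delta_0$, then there is $s=-\gamma+i\theta$ with $|s|\le2\alpha/n$ such that $\lambda=e^s$ gives $\omega=e^{i\alpha}$, and*

$$\gamma=(1+O(\delta))\,\frac{\alpha^2k(k-1)}{2n^3},\qquad 0\le(n-k)\theta\le\alpha.\tag{4.2}$$

*The implied constant is absolute, and the factor $1+O(\delta)$ is at least $1/2$.*

PROOF. For $k|s|\le1/4$ we have $|k(e^s-1)|<1/2$. With the principal logarithm, Taylor's formula gives

$$r(s):=\log\big(1+k(e^s-1)\big)-ks=-\binom k2s^2+O(k^3|s|^3).\tag{4.3}$$

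Since $\omega=e^{ns+r(s)}$, it suffices to solve

$$ns+r(s)=i\alpha.\tag{4.4}$$

On the disc $|s|\le2\alpha/n$ we have $k|s|\le 2\delta$, so $r(s)=O(\delta^2)=O(\delta\alpha)$. On its boundary, $|ns-i\alpha|\ge\alpha$. For small $\delta_0$, Rouché's theorem therefore gives a solution in the disc, and this solution satisfies $s=(1+O(\delta))\,i\alpha/n$.

The real part of (4.4) now reads

$$n\gamma=\operatorname{Re}r(s)=(1+O(\delta))\binom k2\frac{\alpha^2}{n^2}+O(\delta^3).$$

This proves the formula for $\gamma$, because $\binom k2\alpha^2/n^2\ge\delta^2/4$. The imaginary part reads

$$\alpha=(n-k)\theta+\arg\big(1+k(\lambda-1)\big).$$

For small $\delta_0$ we have $0<\theta<\pi$. Then $\operatorname{Im}\lambda>0$, so the last term is positive. $\square$

4.2. *Lower bounds.*

4.2.1. *The bottom-to-top shuffle.* Let $k=o(n)$, and apply Lemma 4.1 with $\alpha=2\pi$. Then $\omega=1$, so by (4.1), $f(x):=\lambda^{\min(x,m)}$ is an eigenfunction for the motion of one card, with eigenvalue $\lambda$. Writing $\sigma(c)$ for the position of card $c$ in the deck $\sigma$, put

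$$\Phi(\sigma):=\sum_{c=1}^n\overline{f(c)}\,f(\sigma(c)).\tag{4.5}$$

(The same weights are used in [7].) By linearity, $\Phi$ is an eigenfunction for the whole deck. Since $n\gamma\to0$, we have $1-o(1)\le|f|\le1$, and so $\Phi(\mathrm{id})=(1+o(1))n$.

If card $C$ is picked at time $t+1$, then $\Phi(X_{t+1})$ equals a function of $X_t$ plus $\overline{f(C)}(\lambda-\lambda^m)$. The equation $\omega=1$ gives

$$|\lambda-\lambda^m|=|\lambda|^m\,k|\lambda-1|=O(k/n).$$

Lemma 2.2 thus applies with $R=O(k^2/n^2)$. As $1-|\lambda|^2=\Theta(k^2/n^3)$, we get $V=O(n)$. The lemma yields $e^{-2\gamma\tau}n^2=O(n)$, and so

$$\tau\ge\frac{\log n-O(1)}{2\gamma}=(1+o(1))\frac{n^3}{4\pi^2k(k-1)}\log n.\tag{4.6}$$

For $k=\Theta(n)$ we use Lemma 2.1 instead. Here $\pi(A)=1/2$. From the reversed deck, each of the cards $1,\dots,k$ stays in the pool until it is picked, so we may take $w_j=1/k$. Hence $k(1-1/k)^\tau<6$, and therefore

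$$\tau\ge(k-1)\log(k/6)=\Omega(n\log n).\tag{4.7}$$

4.2.2. *The shuffle with $p_{n-k}=p_n=1/2$.* This subsection is not needed for Theorem 4.3. Let $k=o(n)$ be odd. With $\lambda=e^s$ and $\nu:=2\lambda-1$, put

$$f(x):=\begin{cases}\lambda^{x-1},&x\le n-k,\\ \nu^{x-n-1},&x>n-k.\end{cases}$$

The single-card eigenvalue equation holds automatically at every position except $n-k$, where it reads $\lambda^{n-k}=(1+\nu^{-k})/2$. This follows from (4.4) with $\alpha=2\pi$ if we now take

$$r(s):=-\log\frac{1+e^{-u}}2-ks,\qquad u:=k\log(2e^s-1)=2ks-ks^2+O(k|s|^3).$$

For small $k|s|$,

$$r(s)=\frac u2-\frac{u^2}8-ks+O(|u|^3)=-\binom{k+1}2s^2+O(k^3|s|^3).$$

This is (4.3) with $k+1$ in place of $k$. The proof of Lemma 4.1 therefore gives a root with $|s|=O(1/n)$ and $\gamma=(1+o(1))2\pi^2k(k+1)/n^3$. In particular, $|f|=1+o(1)$ uniformly.

Define $\Phi$ by (4.5). The choice between the two moves changes the new value of $f$ by $O(k/n)$ for the card in position $n-k$, by $O(1/n)$ for each of the $k$ cards below it, and not at all for the others. So again $R=O(k^2/n^2)$, and the calculation leading to (4.6) proves the following.

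THEOREM 4.2. *For the GR shuffle with $p_{n-k}=p_n=1/2$, where $k=o(n)$ is odd,*

$$\tau_{\rm mix}\ge(1+o(1))\frac{n^3}{4\pi^2k(k+1)}\log n.$$

4.3. *Upper bounds.* We return to the bottom-to-top shuffle and couple two decks with arbitrary initial orders. At each step, take a bijection between the two pools that fixes their common cards. Pick a uniform card from the first pool, and pick its image from the second. A card lying in both pools is then picked in both decks or in neither. Thus, once a card has the same level in the two decks, it does so forever.

Fix a card, and use primes for the second deck. Let

$$T:=\min\{t:\ell_t=\ell'_t\}$$

be the time at which its two copies *meet*. By symmetry, assume that $\ell_0\ge\ell'_0$. Take $\lambda$ from Lemma 4.1 with an angle $\alpha\in(0,\pi)$. We make two observations.

- *The product $M_t\overline{M'_t}$, stopped at $T$, is a martingale.* Both factors are martingales for the filtration of the coupled decks. Before time $T$, at least one of the two copies is outside its pool, so its factor does not change in the next step.

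- *For $t\le T$, the product has an argument in $[0,\alpha]$.* The quantity $\ell_t+mN_t$ increases by 0 or 1 in each step. Hence
$$D_t:=\ell_t-\ell'_t+m(N_t-N'_t)$$
changes by at most 1 in each step. It starts in $[0,m)$, and it is a multiple of $m$ exactly when the levels agree. So $0\le D_t\le m$ for $t\le T$. This means that either $N_t=N'_t$ and $\ell_t\ge\ell'_t$, or $N_t=N'_t+1$ and $\ell_t\le\ell'_t$. Since $|\ell_t-\ell'_t|\le n-k$, (4.2) shows that in both cases the argument $(\ell_t-\ell'_t)\theta+(N_t-N'_t)\alpha$ lies in $[0,\alpha]$.

Put $W_t:=\operatorname{Re}\big(e^{-i\alpha/2}M_t\overline{M'_t}\big)$. As $|M_t\overline{M'_t}|=e^{\gamma(2t-\ell_t-\ell'_t)}$, we have $W_0\le1$, and the second observation gives

$$W_t\ge e^{2\gamma(t-n)}\cos(\alpha/2)>0\qquad\text{for }t\le T.$$

By the first observation,

$$1\ge W_0=\mathbb EW_{t\wedge T}\ge P(T>t)\,e^{2\gamma(t-n)}\cos(\alpha/2).\tag{4.8}$$

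Suppose that the copies of every card have met by time $t$. The decks then agree in their top $n-k$ positions and have the same pool, and from then on the same card is picked in both. They coincide as soon as each of the $k$ cards in that pool has been picked. By (4.8) and two union bounds,

$$d(t+v)\le\frac{n\,e^{-2\gamma(t-n)}}{\cos(\alpha/2)}+k\Big(1-\frac1k\Big)^v$$

for all integers $t,v\ge0$. Making each term at most $1/8$, we obtain

$$\tau\le\frac1{2\gamma}\log\frac{8n}{\cos(\alpha/2)}+n+k\log(8k)+2.\tag{4.9}$$

If $k=o(n)$, every fixed $\alpha<\pi$ is allowed in Lemma 4.1 for large $n$. The last three terms of (4.9) sum to $O(n\log n)=o(n^3k^{-2}\log n)$, so

$$\tau\le(1+o(1))\frac{n^3}{\alpha^2k(k-1)}\log n.$$

We now let $\alpha\uparrow\pi$.

For arbitrary $k$, the angle $\alpha=\delta_0$ is allowed. With this choice, (4.2) and (4.9) give $\tau=O(n^3k^{-2}\log n)$, uniformly in $2\le k\le n$. Together with (4.6) and (4.7), this completes the proof of the following theorem.

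THEOREM 4.3. *Consider the bottom-to-top shuffle on the bottom $k\ge2$ positions. If $k=o(n)$, then*

$$(1+o(1))\frac{n^3}{4\pi^2k(k-1)}\log n\le\tau_{\rm mix}\le(1+o(1))\frac{n^3}{\pi^2k(k-1)}\log n.$$

*If $k=\Theta(n)$, then $\tau_{\rm mix}=\Theta(n\log n)$.*

For $k=o(n)$, both bounds are asymptotically $(\log n)/(2\gamma)$, at the angles $2\pi$ and $\pi$ respectively. Since $\gamma$ is asymptotically quadratic in the angle, this accounts for the factor 4 between them.
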